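\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kay}{\mathcal{K}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\sizes}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Motif and Hypergraph Correlation Clustering\\ within a Factor of $2+\varepsilon$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In motif correlation clustering, every $k$-subset of a vertex set carries one cost for being split and another for being kept together. The two costs sum to one, and a partition of least total cost is sought. The best approximation factor known for this problem is $2k$, due to Li, Puleo and Milenkovic. We remove the dependence on the motif size: for all fixed $k\geq 3$ and $\varepsilon>0$, we give a deterministic polynomial-time $(2+\varepsilon)$-approximation. Under the Unique Games Conjecture, no constant below $2$ is achievable for all $k$. For the mixed problem, in which motifs of several sizes up to $k$ are charged at once, the same algorithm has factor $16/7+\varepsilon$, and factor $2+\varepsilon$ if edges are not among the motifs. The previous bound was $4(k-1)$. The algorithm rounds a Sherali--Adams relaxation, and its analysis rests on the observation that, among any $k+1$ vertices, at most two are bad pivots for the other $k$. The same observation yields a $(k+1)$-approximation from the smallest of the previously used linear programs.
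\end{abstract}

\section{Introduction}

Correlation clustering, introduced by Bansal, Blum and Chawla~\cite{BBC}, asks for a partition of a set of objects that contradicts as few pairwise similarity judgments as possible. The number of clusters is not prescribed. When every pair is judged, rounding the metric linear program (LP) gives the approximation factors $4$~\cite{CGW}, $2.5$~\cite{ACN} and $2.06$~\cite{CMSY}. Stronger relaxations have brought the factor below $2$~\cite{CLN,clusterLP}, most recently to $1.3865+\varepsilon$~\cite{GS}.

In many networks the relevant information is carried by triangles and other small subgraphs, called motifs, rather than by edges. A higher-order form of correlation clustering was used for image segmentation in~\cite{Kim}, and its approximability was first studied in~\cite{LDPM}. In the \emph{motif correlation clustering} (MCC) problem of Li, Puleo and Milenkovic~\cite{LPM}, every $k$-subset of the vertices has probability weights, that is, a splitting cost and a joining cost that sum to one. The \emph{mixed} problem (MMCC) combines such objectives for several sizes, the largest being $k$.

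The main theorem of~\cite{LPM} is a $2k$-approximation for MCC, based on an LP with $\Theta(n^{2k-1})$ constraints. From a smaller LP, with $O(n^k+n^3)$ constraints, that paper obtains the factor $k^2$ for both problems. Gleich, Veldt and Wirth~\cite{GVW} round the smaller LP within a factor $4(k-1)$, and Fukunaga~\cite{Fukunaga} gives an $O(k\log n)$-approximation for arbitrary weights. To the best of our knowledge, $2k$ and $4(k-1)$ are still the best general guarantees for MCC and MMCC, respectively, and no guarantee sublinear in $k$ was known.

We make three contributions. The main one is a $(2+\varepsilon)$-approximation for MCC with any fixed $k\geq3$. It extends to MMCC with the factor $16/7+\varepsilon$, or $2+\varepsilon$ if all motifs have at least three vertices. Next, we show that MCC contains Vertex Cover on graphs of maximum degree $k$, so that under the Unique Games Conjecture $2$ is the best constant that can hold for all $k$. Finally, as the relaxation behind our main result is large, we also show how to round the smaller LP of~\cite{LPM} within a factor $k+1$, for both problems. For triangles this gives the factor $4$ with $O(n^3)$ constraints, where the earlier choices were $8$ with $O(n^3)$ constraints and $6$ with $\Theta(n^5)$ constraints. We claim no improvement for classical correlation clustering, the case $k=2$.

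Several of our tools come from earlier work on graphs. Analyzing a random pivot triangle by triangle is due to Ailon, Charikar and Newman~\cite{ACN} (see also~\cite{CMSY}), and deterministic pivot selection to van Zuylen and Williamson~\cite{vZW}. Cohen-Addad, Lee and Newman~\cite{CLN} combined pivoting with the Sherali--Adams hierarchy and with the correlated rounding of~\cite{BRS,RT}. Closest to our rounding rule is the work of Azizeddin, Kipouridis and Varma~\cite{AKV} on graph correlation clustering with hard constraints. They study pivoting algorithms that never attach a vertex at LP distance $1/2$ or more from the pivot, and show that $16/7$ is the limit of the triangle analysis for that class. Our rule has the same cutoff, and our constant for edges is the same. Cao and Xu~\cite{CX2} later reached $2+\varepsilon$ for the constrained problem by another method. The new ingredients here are an inequality for sets of $k+1$ vertices whose constant does not depend on $k$ (Lemma~\ref{lem:local}), and a bound that charges the errors of correlated rounding on $k$-subsets to the LP value (Lemma~\ref{lem:error}).

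\section{Notation and problem formulation}

Let $V$ be a set of $n$ vertices. For $S\subseteq V$, let $\kay_k(S)$ be the family of $k$-subsets of $S$, also called $k$-tuples. We abbreviate $K\cup\{v\}$ and $K\setminus\{v\}$ to $K+v$ and $K-v$. Fix a finite set $\sizes$ of motif sizes, all at least $2$, and put $k^*=\max\sizes$. As in~\cite{LPM}, $k^*$ is a constant. Each $k\in\sizes$ has a relevance factor $\lambda_k\geq0$, and each $K\in\kay_k(V)$ has nonnegative weights $w_K^+=w_K$ and $w_K^-=1-w_K$. A partition of $V$ \emph{splits} $K$ if no cluster contains $K$. The problem is
\[
\text{(MMCC)}\qquad \min_{\text{partitions of }V}\ \sum_{k\in\sizes}\lambda_k\Bigg(\sum_{\substack{K\in\kay_k(V)\\ K\text{ split}}}w_K+\sum_{\substack{K\in\kay_k(V)\\ K\text{ not split}}}(1-w_K)\Bigg),
\]
and MCC is the case $\sizes=\{k\}$, $\lambda_k=1$.

Both relaxations that we use have a variable $x_K\in[0,1]$ for the event that $K$ is split. We write
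\[
y_K=1-x_K,\qquad \ell_K=w_Kx_K+(1-w_K)y_K,\qquad L_k=\sum_{K\in\kay_k(V)}\ell_K,
\]
and call $\ell_K$ the LP cost of $K$. Note that
\begin{equation}\label{eq:frac}
\ell_K\geq\min\{x_K,y_K\}\geq y_K(1-y_K).
\end{equation}

MCC with $k=3$ was shown to be NP-hard in~\cite{LPM}. The next theorem, proved in Appendix~\ref{app:hard}, identifies the factor that one should aim for.

\begin{theorem}\label{thm:hard}
Let $k\geq3$. A $\rho$-approximation for MCC with motif size $k$ and weights in $\{0,1\}$ yields a $\rho$-approximation for Vertex Cover on graphs of maximum degree at most $k$. Hence MCC is APX-hard for every $k\geq 3$. Assuming the Unique Games Conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, for large $k$ it has no polynomial-time approximation with factor
\[
2-(2+o_k(1))\frac{\log\log k}{\log k}.
\]
\end{theorem}

Different reductions from Vertex Cover give a factor-two barrier for cluster deletion~\cite{AKV,CX1}. A proof of the Unique Games Conjecture has been announced in~\cite{UGC}; we keep the conjecture as a hypothesis.

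\section{Main results}

Both of our algorithms repeatedly choose a pivot, form a cluster around it and remove that cluster. Examples in~\cite{LPM} show that pivoting directly on the input labels fails for motifs, so the clusters are formed from an LP solution.

The factor $k$ in earlier work comes from the radius of the clusters. If only distances to the pivot are known, the radius must be $O(1/k)$ to ensure that the LP keeps the $k$-tuples of the cluster together to a constant extent. Our first algorithm uses the radius $1/2$ for every $k$, but takes only a random part of the ball. This part is chosen so that a $k$-tuple of the ball falls into it with roughly the probability prescribed by the relaxation.

Fix $\varepsilon\in(0,1]$ and put
\[
m=\Big\lceil\big(48\,(k^*)^2\,4^{k^*}/\varepsilon\big)^2\Big\rceil,\qquad r=m+k^*+1 .
\]
We use the Sherali--Adams relaxation in the form given in~\cite{CLN}. It has a variable $\mu_U(\pi)$ for every $U\subseteq V$ with $|U|\leq r$ and every partition $\pi$ of $U$.
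\begin{align*}
\textbf{LP-A}\qquad \min\ &\sum_{k\in\sizes}\lambda_kL_k\\
\text{s.t.}\ \ &\mu_U(\pi)\geq0,\quad \sum_\pi\mu_U(\pi)=1 &&\text{(for all $U$)},\\
&\mu_{U'}(\pi')=\sum_{\pi:\ \pi|_{U'}=\pi'}\mu_U(\pi) &&\text{(for all $U'\subseteq U$ and all $\pi'$)},\\
&1-x_U=y_U=\mu_U(\{U\}) &&\text{(for all $U\neq\emptyset$)}.
\end{align*}
This LP has size $n^{O(r)}$, and every partition of $V$ gives a feasible solution of the same cost. By the consistency constraints, every event involving at most $r$ vertices has a well-defined probability, denoted by $\Prob_\mu$. For a given pivot $v$, let $X_u$ be the indicator of the event that $u$ and $v$ share a block, and let $X_R=(X_u)_{u\in R}$. The solution is rounded by Algorithm~\ref{alg:A}.

\begin{algorithm}[ht]
\caption{Rounding procedure for \textbf{LP-A}}\label{alg:A}
\begin{algorithmic}
\STATE $S\leftarrow V$
\WHILE{$S\neq\emptyset$}
\STATE Draw a pivot $v\in S$ uniformly at random
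\STATE $\Nb(v)\leftarrow\{u\in S-v:\ y_{uv}>1/2\}$
\IF{$|\Nb(v)|\leq m$}
\STATE $R\leftarrow\Nb(v)$
\ELSE
\STATE Draw $\tau\in\{0,\ldots,m-1\}$ and $s_1,\ldots,s_m\in\Nb(v)$ uniformly and independently
\STATE $R\leftarrow\{s_1,\ldots,s_\tau\}$
\ENDIF
\STATE Draw $X_R$ according to $\mu_{R+v}$
\STATE $C\leftarrow\{v\}$
\STATE Add each $u\in\Nb(v)$ to $C$ independently with probability $p_u=\Prob_\mu(X_u=1\mid X_R)$
\STATE Output the cluster $C$ and set $S\leftarrow S\setminus C$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\alpha_2=16/7$ and $\alpha_k=2$ for $k\geq3$. Given any feasible solution of \textbf{LP-A}, Algorithm~\ref{alg:A} outputs a partition of expected cost at most
\[
\sum_{k\in\sizes}(\alpha_k+\varepsilon)\lambda_kL_k .
\]
A partition of at most this cost can also be found deterministically with $n^{O(r)}$ arithmetic operations. In particular, for all fixed $k\geq3$ and $\varepsilon>0$, MCC has a deterministic polynomial-time $(2+\varepsilon)$-approximation.
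\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{corollary}\label{cor:mixed}
For every fixed set of motif sizes, every fixed $\varepsilon>0$ and arbitrary relevance factors, MMCC has a deterministic polynomial-time $(16/7+\varepsilon)$-approximation. If $2\notin\sizes$, the factor is $2+\varepsilon$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to an optimal solution of \textbf{LP-A}.
\end{proof}

Under the hypotheses of Theorem~\ref{thm:hard}, the best approximation factor for MCC therefore tends to $2$ as $k$ grows. We do not determine the best factor for an individual value of $k$, nor whether $16/7$ can be lowered to $2$ when edges are mixed with larger motifs.

The exponent of the running time is $O(r)=2^{O(k^*)}/\varepsilon^2$, so Algorithm~\ref{alg:A} is mainly of theoretical interest. Our second method trades accuracy for size. It uses the relaxation called LP3 in~\cite{LPM}, or LP2 when there is a single motif size. Here $z_{uv}=z_{vu}$ and $z_{vv}=0$.
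\begin{align*}
\textbf{LP-B}\qquad \min\ &\sum_{k\in\sizes}\lambda_kL_k\\
\text{s.t.}\ \ &z_{uv}\leq x_K\leq1 &&\text{(for $|K|\in\sizes$ and $u,v\in K$)},\\
&(|K|-1)\,x_K\leq\sum_{\{u,v\}\subseteq K}z_{uv} &&\text{(for $|K|\in\sizes$)},\\
&0\leq z_{uu'}\leq z_{uv}+z_{u'v} &&\text{(for $u,u',v\in V$)}.
\end{align*}
It is rounded by Algorithm~\ref{alg:B}, which for $k^*=2$ is essentially the pivoting rule with threshold $1/3$ of~\cite{VGW}.

\begin{algorithm}[ht]
\caption{Rounding procedure for \textbf{LP-B}}\label{alg:B}
\begin{algorithmic}
\STATE $S\leftarrow V$
\WHILE{$S\neq\emptyset$}
\STATE Draw a pivot $v\in S$ uniformly at random
\STATE Output the cluster $C=\{u\in S:\ z_{uv}<1/(k^*+1)\}$ and set $S\leftarrow S\setminus C$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:small}
Given any feasible solution of \textbf{LP-B}, Algorithm~\ref{alg:B} outputs a partition of expected cost at most $(k^*+1)\sum_{k\in\sizes}\lambda_kL_k$. The pivots can be chosen deterministically in polynomial time with the same guarantee. Thus an LP with $O(n^{k^*}+n^3)$ constraints gives a $(k^*+1)$-approximation for MCC and MMCC.
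\end{theorem}
\begin{proof}
See Appendix~\ref{app:small}.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

We use the standard correspondence between independent sets and set packings. Let $F$ be a simple graph of maximum degree at most $k$. For each vertex $i$ of $F$, let $K_i$ consist of the edges at $i$ together with $k-\deg(i)$ new elements that belong to no other set. Let $V$ be the union of the sets $K_i$. Two of these sets share one element if their indices are adjacent in $F$, and are disjoint otherwise. Call the tuples $K_i$ positive and give them $w_K=1$. Call all other $k$-tuples negative and give them $w_K=0$.

An independent set $I$ of $F$ gives a partition into the sets $K_i$, $i\in I$, and singletons. Its cost is $|V(F)|-|I|$, the size of the complementary vertex cover.

Conversely, take any partition and any cluster $C$ that is not one of the sets $K_i$. Breaking $C$ into singletons changes the cost by the number of positive tuples in $C$ minus the number of negative tuples in $C$. If $|C|\leq k$, there are no positive tuples in $C$. If $|C|>k$, join two tuples of $\kay_k(C)$ when they share $k-1$ elements. The resulting graph is regular of positive degree. Since $k-1\geq2$, the positive tuples form an independent set in it, so they make up at most half of $\kay_k(C)$. In either case the cost does not increase. After all such clusters are broken up, the partition comes from an independent set as above, and we obtain a vertex cover of size at most the original cost.

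This proves the first statement. The others follow from two published results. Vertex Cover is APX-hard on cubic graphs~\cite{AK}. On graphs of maximum degree $d$, it is Unique Games-hard (allowing randomized reductions) to approximate within $2-(2+o_d(1))\log\log d/\log d$~\cite{AKS}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We first reduce the theorem to an inequality for one iteration. We then prove that inequality for idealized probabilities, and finally bound the effect of the idealization.

\subsection{The cost of one iteration}\label{sec:account}

A tuple is \emph{decided} in the first iteration whose cluster meets it. At that time it is contained in $S$, and it costs $1-w_K$ if $K\subseteq C$ and $w_K$ otherwise. Given factors $\gamma_k$, define the excess of an iteration by
\[
\Delta(C)=\sum_{k\in\sizes}\lambda_k\sum_{\substack{K\in\kay_k(S)\\K\cap C\neq\emptyset}}\Big((1-w_K)\mathbf 1[K\subseteq C]+w_K\mathbf 1[K\not\subseteq C]-\gamma_k\ell_K\Big).
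\]
Every tuple is decided exactly once. Hence the excesses of the at most $n$ iterations add up to the cost of the output minus $\sum_k\gamma_k\lambda_kL_k$. It suffices to show that $\E\,\Delta(C)\leq0$ for every nonempty $S$, with $\gamma_k=\alpha_k+\varepsilon$.

Fix $S$ and $k\in\sizes$. For $v\in S$ and $K\in\kay_k(S)$, let
\[
a_v(K)=\Prob(K\subseteq C\mid\text{pivot }v),\qquad t_v(K)=\Prob(K\cap C\neq\emptyset\mid\text{pivot }v).
\]
For a factor $\alpha$, put
\begin{align}
f_K(a,t)&=(1-w_K)a+w_K(t-a)-\alpha\ell_Kt\nonumber\\
&=w_K\big[(1-\alpha x_K)t-a\big]+(1-w_K)\big[a-\alpha y_Kt\big]\nonumber\\
&\leq\max\big\{(1-\alpha x_K)t-a,\ \ a-\alpha y_Kt\big\}.\label{eq:max}
\end{align}
As the pivot is uniform, it is enough to prove, for $\alpha=\alpha_k$, that
\begin{equation}\label{eq:goal}
\sum_{v\in S}\sum_{K\in\kay_k(S)}f_K\big(a_v(K),t_v(K)\big)\leq\varepsilon\sum_{v\in S}\sum_{K\in\kay_k(S)}\ell_K\,t_v(K).
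\end{equation}
We will use that the algorithm preserves the probabilities of single vertices:
\begin{equation}\label{eq:marg}
\Prob(u\in C\mid\text{pivot }v)=\E\,p_u=y_{uv}\qquad\text{for all }u\in\Nb(v).
\end{equation}

\subsection{An inequality for $k+1$ vertices}

The terms of~\eqref{eq:goal} with $v\notin K$ are grouped according to the set $Q=K+v$. Fix $Q\in\kay_{k+1}(S)$, and call distinct $u,v\in Q$ \emph{neighbors} if $y_{uv}>1/2$. A vertex is \emph{full} if all other vertices of $Q$ are its neighbors. Define
\[
(a_v,t_v)=
\begin{cases}
\big(y_Q,\ \Prob_\mu(v\text{ shares a block with a vertex of }Q-v)\big)&\text{if $v$ is full},\\[2pt]
\big(a_v(Q-v),\ t_v(Q-v)\big)&\text{otherwise}.
\end{cases}
\]
For a full vertex, these are the values we would have if $C\cap Q$ were distributed exactly as the block of $v$ under $\mu_Q$. For any other vertex they are the true values, and we need only the following facts: $a_v=0$ and $0\le t_v\leq 1$; if $v$ has no neighbor, then $t_v=0$; and if $u$ is its only neighbor, then $t_v=y_{uv}$ by~\eqref{eq:marg}.

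\begin{lemma}\label{lem:local}
For $\alpha=\alpha_k$ we have $\sum_{v\in Q}f_{Q-v}(a_v,t_v)\leq0$.
\end{lemma}

\begin{proof}
Write $q=y_Q$, $Y_v=y_{Q-v}$ and $e_v=Y_v-q$. Thus $e_v$ is the probability under $\mu_Q$ of the partition $\{Q-v,\{v\}\}$. Since $|Q|\geq3$, these partitions are distinct for distinct $v$, and
\begin{equation}\label{eq:sum}
q+\sum_{v\in Q}e_v\leq1 .
\end{equation}
By~\eqref{eq:max}, it suffices to show that $\sum_vD_v\leq0$, where
\[
D_v=\max\big\{(1-\alpha+\alpha Y_v)t_v-a_v,\ \ a_v-\alpha Y_vt_v\big\}.
\]
Each $D_v$ is nonincreasing in $\alpha$. Except in Case~2.2 below we may therefore take $\alpha=2$, so that
\[
D_v=\max\big\{(2Y_v-1)t_v-a_v,\ \ a_v-2Y_vt_v\big\}.
\]

The partition $\{Q-v,\{v\}\}$ separates $v$ from every $u\neq v$, so $y_{uv}\leq1-e_v$. In particular, $e_v<1/2$ whenever $v$ has a neighbor. For a full vertex $u$ and any $v\neq u$ we have
\begin{equation}\label{eq:t}
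y_{uv}+e_v\leq t_u\leq1-e_u .
\end{equation}
Indeed, the two terms on the left are the probabilities of disjoint events in which $u$ is not a singleton, and $e_u$ is the probability of an event in which it is.

\emph{A full vertex $u$ has $D_u\leq0$.} Since $t_u>1/2$ and $Y_u\geq q$, the second entry of $D_u$ is at most $-q(2t_u-1)\leq0$. If $Y_u\leq1/2$, the first entry is at most $-q$. If $Y_u>1/2$, then by~\eqref{eq:t} it is at most
\[
(2Y_u-1)(1-e_u)-(Y_u-e_u)=-(1-Y_u)(1-2e_u)\leq0 .
\]

Call $v$ \emph{critical} if it has both a neighbor and a non-neighbor in $Q-v$, and $Y_v>1/2$. A vertex that is neither full nor critical has $a_v=0$, and either $t_v=0$ or $Y_v\leq1/2$. Hence only critical vertices can have $D_v>0$, and we may assume that there is one.

Let $v$ be critical, so that $D_v=(2Y_v-1)t_v$, and let $v'$ be a non-neighbor of $v$. Then $q\leq y_{vv'}\leq1/2$. Every $u\notin\{v,v'\}$ satisfies $Y_u\leq y_{vv'}\leq1/2$, so \emph{no vertex other than $v$ and $v'$ is critical}. Since $Y_v>1/2$, any two vertices of $Q-v$ are neighbors. Thus every neighbor $u$ of $v$ is full and has $Y_u\leq 1/2$. The bounds above, together with $t_u\leq1$, give
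\begin{equation}\label{eq:surplus}
D_u\leq-q(2t_u-1)\qquad\text{for every neighbor $u$ of $v$}.
\end{equation}
We show that these neighbors compensate for the critical vertices. Table~\ref{tab:cases} lists the cases.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
\hline
Critical vertices & Condition & Neighbors used & Factor & Case\\
\hline
$v$ & $v$ has one neighbor & one & $2$ & 1.1\\
$v$ & $v$ has several neighbors & two & $2$ & 1.2\\
$v,v'$ & $k\geq3$ & two & $2$ & 2.1\\
$v,v'$ & $k=2$ & one & $16/7$ & 2.2\\
\hline
\end{tabular}
\caption{The cases in the proof of Lemma~\ref{lem:local}.}\label{tab:cases}
\end{table}

\textbf{Case 1:} \emph{$v$ is the only critical vertex.}

\textbf{Case 1.1:} \emph{$v$ has exactly one neighbor $u$.} Here $t_v=y_{uv}\geq q$. By~\eqref{eq:t} and~\eqref{eq:surplus},
\[
D_v+D_u\leq(2q+2e_v-1)y_{uv}-q(2y_{uv}+2e_v-1)=-(1-2e_v)(y_{uv}-q)\leq0 .
\]

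\textbf{Case 1.2:} \emph{$v$ has two distinct neighbors $u,u'$.} By~\eqref{eq:t}, both $t_u$ and $t_{u'}$ exceed $1/2+e_v$. Using $t_v\leq1$ and~\eqref{eq:surplus}, we get
\[
D_v+D_u+D_{u'}\leq2q+2e_v-1-4qe_v=-(1-2q)(1-2e_v)\leq0 .
\]

\textbf{Case 2:} \emph{Both $v$ and $v'$ are critical.} Put $T=q+e_v+e_{v'}\leq1$, so that $Y_v+Y_{v'}=q+T>1$. Each of the other $k-1$ vertices $u$ is a neighbor of both $v$ and $v'$. It is a singleton in none of the three partitions counted by $T$, so $t_u\geq T$.

\textbf{Case 2.1:} \emph{$k\geq3$.} There are two such vertices $u,u'$. Using $t_v,t_{v'}\leq1$ and~\eqref{eq:surplus}, we get
\[
D_v+D_{v'}+D_u+D_{u'}\leq2(q+T-1)-2q(2T-1)=-2(1-T)(1-2q)\leq0 .
\]

\textbf{Case 2.2:} \emph{$k=2$.} Now $Q=\{u,v,v'\}$ and we use $\alpha=16/7$. We have $t_v=y_{uv}=Y_{v'}$ and $t_{v'}=Y_v$. As $Y_v,Y_{v'}>1/2$, the maxima defining $D_v$ and $D_{v'}$ are attained by their first entries. Therefore
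\[
D_v+D_{v'}=(1-\alpha)(q+T)+2\alpha Y_vY_{v'}\leq(1-\alpha)(q+T)+\tfrac\alpha2(q+T)^2 .
\]
From $q\leq Y_u\leq1/2$, $t_u\geq T$ and $\alpha\geq2$ we obtain $D_u\leq\max\{(1-\frac\alpha2)T-q,\ q-\alpha qT\}$. So $D_u+D_v+D_{v'}\leq\max\{G_1,G_2\}$, where
\begin{align*}
G_1&=(1-\alpha)(q+T)+\tfrac\alpha2(q+T)^2+(1-\tfrac\alpha2)T-q,\\
G_2&=(1-\alpha)(q+T)+\tfrac\alpha2(q^2+T^2)+q .
\end{align*}
Both functions are convex in $(q,T)$, and this point lies in the triangle with corners $(0,1)$, $(\frac12,\frac12)$, $(\frac12,1)$. At these corners $G_1$ takes the values $2-\alpha$, $1-\frac{3\alpha}4$, $2-\frac{7\alpha}8$, and $G_2$ takes the values $1-\frac\alpha2$, $\frac32-\frac{3\alpha}4$, $2-\frac{7\alpha}8$. None is positive for $\alpha=16/7$.
\end{proof}

\subsection{The sampling error}

Lemma~\ref{lem:local} idealizes only tuples that lie entirely in $\Nb(v)$, so only these need an error estimate. A small constant error per tuple would not be enough, because the LP cost may be far smaller than the number of tuples. We therefore bound the error in terms of how fractional the solution is.

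Fix the pivot $v$, and write $N=\Nb(v)$. For $J\subseteq N$ with $|J|\leq k^*$, put $q_J=y_{J+v}$ and
\begin{align*}
\delta_1(J)&=\big|\Prob(J\subseteq C)-q_J\big|,\\
\delta_0(J)&=\big|\Prob(J\cap C=\emptyset)-\Prob_\mu(X_u=0\text{ for all }u\in J)\big| .
\end{align*}

\begin{lemma}\label{lem:error}
For $1\leq j\leq k^*$ and $b\in\{0,1\}$,
\[
\sum_{J\in\kay_j(N)}\delta_b(J)\leq\frac{\varepsilon}{12}\sum_{J\in\kay_j(N)}q_J(1-q_J).
\]
\end{lemma}

\begin{proof}
If $|N|\leq m$, then $C$ is distributed exactly as the block of $v$ under $\mu_{N+v}$, and the left side is zero. Assume that $|N|>m$; note that $m\geq2k^*$. Let
\[
\nu=\frac1{|N|}\sum_{u\in N}x_{uv}.
\]
Since $\Var(X_u)\leq x_{uv}$, the average variance of the $X_u$ is at most $\nu$. Each probability, variance or covariance under $\mu$ below involves $v$ and at most $m+k^*$ other vertices. It is therefore computed within a single distribution $\mu_U$.

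\textbf{Step 1:} \emph{Conditioning makes covariances small.} This is the variance argument of~\cite{BRS}, with the variances kept in the bound. Let $Z$ be a fixed product of fewer than $k^*$ of the variables $X_u$. Put $R_i=\{s_1,\ldots,s_i\}$ and $\phi_i=\E\Var(Z\mid X_{R_i})$, where the expectation is over $R_i$ and $X_{R_i}$. For a $\{0,1\}$-valued variable $X$ one has $\Var(\E[Z\mid X])=\Cov(Z,X)^2/\Var(X)$, with $0/0$ read as $0$. By the law of total variance,
\[
\phi_i-\phi_{i+1}=\E\,\frac{\Cov(Z,X_u\mid X_{R_i})^2}{\Var(X_u\mid X_{R_i})},
\]
where $u=s_{i+1}$ is uniform in $N$ and independent of $R_i$. The average of the left side over $0\leq i<m$ is at most $\Var(Z)/m$. For an independent uniform $u\in N$ we also have $\E\Var(X_u\mid X_R)\leq\nu$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:cov}
\E\,\big|\Cov(Z,X_u\mid X_R)\big|\leq\sqrt{\nu\Var(Z)/m}.
\end{equation}

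\textbf{Step 2:} \emph{The average of $\delta_b(J)$ is at most $j^2\nu/\sqrt m$.} Let $u_1,\ldots,u_j$ be a uniformly random sequence of distinct vertices of $N$, independent of $R$ and $X_R$. Let $J=\{u_1,\ldots,u_j\}$ and $Z_i=X_{u_1}\cdots X_{u_i}$. For each fixed sequence,
\[
\E_\mu[Z_{i+1}\mid X_R]=p_{u_{i+1}}\E_\mu[Z_i\mid X_R]+\Cov(Z_i,X_{u_{i+1}}\mid X_R),
\]
and so, by induction,
\[
\Big|\E_\mu[Z_j\mid X_R]-\prod_{i=1}^jp_{u_i}\Big|\leq\sum_{i=1}^{j-1}\big|\Cov(Z_i,X_{u_{i+1}}\mid X_R)\big| .
\]
Averaged over $R$ and $X_R$, the two quantities on the left become $q_J$ and $\Prob(J\subseteq C)$. Hence $\delta_1(J)$ is at most the expectation of the right side.

The variance of a $\{0,1\}$-valued variable is half the probability that two independent copies differ. A union bound thus gives $\Var(Z_i)\leq\sum_{h\leq i}\Var(X_{u_h})$, whose average over the sequence is at most $i\nu$. Given $u_1,\ldots,u_i$, the vertex $u_{i+1}$ is uniform on at least half of $N$, so~\eqref{eq:cov} applies to it with a loss of a factor $2$. By concavity of the square root, the average of $\delta_1(J)$ is at most
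\[
2\sum_{i=1}^{j-1}\sqrt{i\nu^2/m}\leq j^2\nu/\sqrt m .
\]
Replacing every $X_u$ by $1-X_u$, which has the same variance, gives the same bound for $\delta_0$.

\textbf{Step 3:} \emph{The average of $q_J(1-q_J)$ is at least $\nu/4^{j+1}$.} We claim that for every $A\in\kay_{2j}(N)$ and every $u\in A$,
\begin{equation}\label{eq:A}
\sum_{J\in\kay_j(A)}q_J(1-q_J)\geq\frac{x_{uv}}4 .
\end{equation}
Suppose first that $q_{J_0}>3/4$ for some $J_0\in\kay_j(A)$. Choose a $j$-set $J\subseteq J_0+u$ that contains $u$. Then $q_J\geq q_{J_0}-x_{uv}>1/4$ and $1-q_J\geq x_{uv}$, which gives~\eqref{eq:A}. Suppose instead that $q_J\leq3/4$ for all $J\in\kay_j(A)$. The variable $M=\sum_{u'\in A}X_{u'}$ has mean greater than $j$, so
\[
\sum_{J\in\kay_j(A)}q_J=\E_\mu\binom Mj\geq\E_\mu[M-j+1]\geq1 .
\]
The left side of~\eqref{eq:A} is then at least $1/4$, and the claim follows. Averaging~\eqref{eq:A} over $A$ and $u$, and using $\binom{2j}j\leq4^j$, completes this step.

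The lemma follows from Steps~2 and~3, since $j^24^{j+1}/\sqrt m\leq\varepsilon/12$.
\end{proof}

\subsection{Completing the proof}

We prove~\eqref{eq:goal} separately for the terms with $v\in K$ and those with $v\notin K$. The function $f_K$ is linear, and its coefficients of $a$ and $t$ are $1-2w_K$ and $w_K-\alpha\ell_K$. Their absolute values are at most $1$ and $3$, respectively.

\textbf{Case 1:} \emph{The terms with $v\in K$.} Here $t_v(K)=1$. If $K-v\not\subseteq\Nb(v)$, then $a_v(K)=0$ and $x_K\geq1/2$, so the term equals $w_K-\alpha\ell_K\leq0$. If $K-v\subseteq\Nb(v)$, the term is at most
\[
f_K(y_K,1)+\delta_1(K-v)=(1-\alpha)\ell_K+\delta_1(K-v)\leq\delta_1(K-v).
\]
By Lemma~\ref{lem:error} with $j=k-1$ and by~\eqref{eq:frac}, the terms of each pivot $v$ add up to at most $\varepsilon\sum_{K\ni v}\ell_K$, as required.

\textbf{Case 2:} \emph{The terms with $v\notin K$.} Replace the true probabilities by the values used in Lemma~\ref{lem:local} for $Q=K+v$. After this replacement the sum is at most zero. A term changes only if $v$ is full in $Q$, that is, if $K\subseteq\Nb(v)$, and then by at most $\delta_1(K)+3\delta_0(K)$. By Lemma~\ref{lem:error} with $j=k$, the original sum is at most
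\begin{equation}\label{eq:total}
\frac\varepsilon3\sum_{v\in S}\ \sum_{K\in\kay_k(\Nb(v))}y_{K+v}(1-y_{K+v})\leq\frac{\varepsilon(k+1)}3\sum_{Q\in\mathcal Q}y_Q(1-y_Q),
\end{equation}
where $\mathcal Q$ consists of the sets in $\kay_{k+1}(S)$ that have a full vertex.

Let $Q\in\mathcal Q$. Every $u\in Q$ has a neighbor in $Q$, so $t_u(Q-u)>1/2$ by~\eqref{eq:marg}. In the notation of Lemma~\ref{lem:local}, inequalities~\eqref{eq:frac} and~\eqref{eq:sum} give
\[
\sum_{u\in Q}\ell_{Q-u}\,t_u(Q-u)\geq\frac12\sum_{u\in Q}Y_u(1-Y_u)\geq\frac q2\sum_{u\in Q}(1-q-e_u)\geq\frac k2\,q(1-q).
\]
Since $(k+1)/3\leq k/2$, the bound~\eqref{eq:total} is at most $\varepsilon\sum_v\sum_{K\not\ni v}\ell_K\,t_v(K)$. This proves~\eqref{eq:goal}, and with it the bound on the expected cost.

\textbf{Derandomization.} It suffices to find, in each iteration, a nonempty $C\subseteq S$ with $\Delta(C)\leq0$. There are $n^{O(m)}$ triples $(v,R,X_R)$ that occur with positive probability. Given such a triple, the vertices join $C$ independently, so the conditional expectation of $\Delta(C)$ can be computed tuple by tuple. As $\E\,\Delta(C)\leq0$, enumeration finds a triple for which it is nonpositive. We then fix the membership of the vertices of $\Nb(v)$ one at a time, never increasing the conditional expectation. The resulting cluster contains $v$ and has $\Delta(C)\leq0$. \qed

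\section{Proof of Theorem~\ref{thm:small}}\label{app:small}

We use the accounting of Appendix~\ref{sec:account}, now with $\gamma_k=\alpha=k^*+1\geq3$ for all $k$. Fix $S$ and $k\in\sizes$. We show that the left side of~\eqref{eq:goal} is at most zero. This gives $\E\,\Delta(C)\leq0$, and the deterministic version follows by choosing the pivot that minimizes $\Delta(C)$.

As noted in~\cite{GVW,LPM}, the constraints of \textbf{LP-B} imply that for every $v\in V$,
\begin{equation}\label{eq:star}
x_K\leq\frac1{k-1}\sum_{\{u,u'\}\subseteq K}(z_{uv}+z_{u'v})=\sum_{u\in K}z_{uv}.
\end{equation}
The pivot $v$ now determines the cluster $C$. A tuple disjoint from $C$ contributes zero. By~\eqref{eq:max}, a tuple $K\subseteq C$ contributes at most
\begin{equation}\label{eq:inside}
\max\{-\alpha x_K,\ 1-\alpha+\alpha x_K\},
\end{equation}
which is nonpositive because~\eqref{eq:star} gives $\alpha x_K\leq k\leq\alpha-1$. A tuple that meets both $C$ and $S\setminus C$ contributes at most $\max\{1-\alpha x_K,0\}$. This is zero if $v\in K$, since then $x_K\geq1/\alpha$.

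It remains to consider the terms with $v\notin K$, which we again group by $Q=K+v$. Let $D_v$ now denote the contribution of the pivot $v$ and the tuple $Q-v$. Call distinct $u,v\in Q$ neighbors if $z_{uv}<1/\alpha$. Call $v$ critical if it has both a neighbor and a non-neighbor in $Q-v$, and $\xi_v:=1-\alpha x_{Q-v}>0$. Critical vertices have $D_v\leq\xi_v\leq1$, and all others have $D_v\leq0$.

Let $v$ be critical, with a non-neighbor $v'$. Every $u\notin\{v,v'\}$ has $\alpha x_{Q-u}\geq\alpha z_{vv'}\geq1$, so only $v$ and $v'$ can be critical. Any two vertices of $Q-v$ are neighbors. Hence, for a neighbor $u$ of $v$, the cluster of the pivot $u$ contains $Q-u$. By~\eqref{eq:star},
\[
1\leq\alpha x_{Q-u}\leq\alpha z_{uv}+(k-1)\alpha x_{Q-v}\leq k-(k-1)\xi_v .
\]
Substituting in~\eqref{eq:inside} yields $D_u\leq\max\{-1,-(k-1)\xi_v\}\leq-\xi_v$.

\textbf{Case 1:} \emph{$v$ is the only critical vertex.} Any neighbor $u$ of $v$ satisfies $D_u+D_v\leq0$.

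\textbf{Case 2.1:} \emph{Both $v$ and $v'$ are critical, and $k\geq3$.} The other $k-1\geq2$ vertices are neighbors of both. One of them compensates for $v$ and another for $v'$.

\textbf{Case 2.2:} \emph{Both $v$ and $v'$ are critical, and $k=2$.} Let $u$ be the third vertex. Then $\xi_v+\xi_{v'}=2-\alpha(z_{uv'}+z_{uv})\leq2-\alpha z_{vv'}$. Adding~\eqref{eq:inside} with $x_{Q-u}=z_{vv'}$, we obtain
\[
D_u+D_v+D_{v'}\leq\max\{2-2\alpha z_{vv'},\ 3-\alpha\}\leq0 .
\]

Thus every group has a nonpositive sum, which proves the theorem. \qed

\end{document}
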